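\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\n}{\mathfrak n}
\newcommand{\mm}{{\boldsymbol m}}
\newcommand{\II}{{\boldsymbol I}}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\res}{\operatorname{res}}
\newcommand{\Skew}{\operatorname{Skew}}

\begin{document}

\title[The $\slt$ BGG resolution via residues of one form]
{The $\slt$ BGG resolution via residues of one form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Falk, Schechtman and Varchenko identified the $\slt$ Bernstein--Gelfand--Gelfand
resolution with the skew-symmetric part of the Aomoto complex of a blown-up
configuration space. We give a short self-contained proof. All skew-symmetric
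forms, on all strata, are coefficients of the residues of one product of
$k$ odd factors, and two identities for this product give the differential.
\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

We begin with the background of the theorem and the idea of the proof.

\smallskip
\noindent
{\it Two geometric models of the BGG resolution.}\\
(a) {\it Flag spaces.}
A finite-dimensional irreducible module over a semisimple Lie algebra has a
resolution by sums of contragredient Verma modules \cite{BGG}. For $\slt$ it is
\[
0\longrightarrow L_m\longrightarrow M_m^*\longrightarrow M_{-m-2}^*\longrightarrow 0 .
\]
Kempf \cite{K} obtained such resolutions from local cohomology along Schubert cells.\\
(b) {\it Configuration spaces.}
Schechtman and Varchenko \cite{SV} found contragredient Verma modules among the
skew-symmetric logarithmic forms on configuration spaces. Falk, Schechtman and
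Varchenko added to the configuration space the boundary divisors on which the
connection form has no pole. They proved that the skew-symmetric forms on the
resulting strata make up the BGG resolution of the $\n_-$-complex of
$L_{m_1}\otimes\dots\otimes L_{m_n}$, see \cite[Theorem 7.7]{FSV}.
This is the theorem we reprove.

The proof in \cite{FSV} imports from \cite{SV} a basis of the skew-symmetric forms
and the formula for the differential, which belong to the general theory of flags
and Lie algebra homology. It applies them on each stratum with the induced weights,
treats the projective factors of the strata by contraction with the Euler field,
and leaves the residues of the basis forms to a direct calculation.

\smallskip
\noindent
{\it One form and its residues.}\\
View $M_{m_1}\otimes\dots\otimes M_{m_n}$ as $\C[x_1,\dots,x_n]$, adjoin an odd
variable $\xi$, and put
\[
\Psi=\bigwedge_{i=1}^k\Big(\frac1\ka\sum_{a=1}^n x_a\,d\log(t_i-z_a)-\xi\Big).
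\]
A transposition fixes its diagonal pointwise, so a skew-symmetric logarithmic form
has no pole there. It follows that the coefficients of $\Psi$ span the
skew-symmetric forms. A partial fraction identity shows that the connection form
acts on $\Psi$ as the raising operator $e$. Finally, the residue of $\Psi$ on a
divisor where $m_a+1$ points meet at $z_a$ is $x_a^{m_a+1}$ times a shorter product,
and multiplication by $x_a^{m_a+1}$ is the BGG map $M_{-m_a-2}\to M_{m_a}$.

Thus the differential is computed once, on the open stratum, and residues carry the
answer to the other strata. The induced weights are never computed, and the signs
of the BGG differential come from the anticommutativity of residues. We use only
the elementary properties of residues and the construction of the minimal resolution
of an arrangement, both of which are needed to state the theorem. The proof works
for every $\ka\ne0$ and for all complex highest weights, so it includes the
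extension indicated in \cite[Section 7.10]{FSV}.

\smallskip
\noindent
{\it Sources of the ingredients.}\\
The statements of Lemmas \ref{lem basis} and \ref{lem e} are due to \cite{SV};
we prove them directly. The $\xi$-free part of $\Psi$ is the familiar vector-valued
hypergeometric form. Its product shape for $\slt$ is recalled in \cite{RSV}, and
its residues along the hyperplanes $t_i=z_a$ are expressed through the Lie algebra
action in \cite[Section 5.1]{RSV} and \cite[Lemma 2.1]{LV}; see also \cite{L}.
The parity argument along a diagonal is classical. The contribution of this note
is to put the forms of both degrees into one product and to derive the whole complex
from it.

The other main result of \cite{FSV}, Theorem 3.2, relates Aomoto complexes to the
cohomology of local systems and is deduced there directly from \cite{ESV,STV}.
It is independent of the BGG theorem, and we neither use nor reprove it.

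\smallskip
In Section \ref{sec bgg}, we write the BGG complex in terms of polynomials.
In Section \ref{sec aomoto}, we describe the strata and the Aomoto complex.
These two sections set up the objects of \cite{FSV}.
Section \ref{sec form} contains the proof. The main result is Theorem \ref{thm main}.

\section{Verma modules and BGG resolution}
\label{sec bgg}

\subsection{Polynomial model}

Let $e,f,h$ be the usual generators of $\slt$ and $\n_-=\C f$. Fix
$\mm=(m_1,\dots,m_n)\in\C^n$ and a positive integer $k$. For a vector $K$, we write
$|K|$ for the sum of its coordinates. We identify the tensor product
$M_{m_1}\otimes\dots\otimes M_{m_n}$ of Verma modules with $\C[x_1,\dots,x_n]$ by
sending $f^{k_1}v_{m_1}\otimes\dots\otimes f^{k_n}v_{m_n}$ to
$x^K=x_1^{k_1}\cdots x_n^{k_n}$. With $\partial_a=\partial/\partial x_a$, the action is
\[
f=\sum_a x_a,\qquad h=\sum_a(m_a-2x_a\partial_a),\qquad
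e=\sum_a(m_a\partial_a-x_a\partial_a^2).
\]

Let $N=\{a\mid m_a\in\Z_{\geq0}\}$. For $S\subset N$, let $M_S$ be the module
obtained by changing $m_a$ to $-m_a-2$ for all $a\in S$, and let $e_S$ be the
operator by which $e$ acts on it. Put
\[
x_S=\prod_{a\in S}x_a^{m_a+1},\qquad k_S=k-\sum_{a\in S}(m_a+1).
\]
The vector $x^{m+1}\in M_m$ is singular for $m\in\Z_{\geq0}$. Hence multiplication
by $x_S$ is a homomorphism $M_S\to M_\emptyset$, and in particular
\begin{equation}
\label{sing}
e\circ x_S=x_S\circ e_S .
\end{equation}

The contragredient module $M_S^*$ has the basis $\varphi^K_S$ dual to the
monomials $x^K$. The vector $\varphi^K_S$ has the same weight as $x^K$, and the
actions of $e$ and $f$ are the transposes of those of $f$ and $e$. In particular,
$\langle f\varphi,v\rangle=\langle\varphi,e_Sv\rangle$.

\subsection{BGG complex}

For $a\in N-S$, let $\epsilon(S,a)=(-1)^{\#\{b\in S\,\mid\, b<a\}}$. Define
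$\iota:M_S^*\to\bigoplus_{a\in N-S}M_{S\cup a}^*$ by
\begin{equation}
\label{iota}
\langle\iota\varphi,v\rangle=\epsilon(S,a)\,\langle\varphi,x_a^{m_a+1}v\rangle,
\qquad v\in M_{S\cup a}.
\end{equation}
Then $(\bigoplus_S M_S^*,\iota)$ is the tensor product of the complexes
$M_{m_a}^*\to M_{-m_a-2}^*$, $a\in N$, and the irreducible modules $M^*_{m_a}$,
$a\notin N$. It is therefore a resolution of the tensor product
$L=L_{m_1}\otimes\dots\otimes L_{m_n}$ of irreducible modules.
The {\it BGG resolution} of the complex $\n_-\otimes L\to L$,
$f\otimes v\mapsto fv$, is
\begin{gather}
B^i_\mm=\bigoplus_{|S|=i}\n_-\otimes M_S^*\ \oplus\bigoplus_{|S|=i-1}M_S^*,
\notag\\
\label{dB}
\tilde d(f\otimes\varphi)=f\varphi-f\otimes\iota\varphi,
\qquad \tilde d\varphi=\iota\varphi .
\end{gather}
Its component $B^\bullet_\mm[|\mm|-2k]$ of weight $|\mm|-2k$ has the basis
\begin{equation}
\label{basisB}
\varphi^K_S\quad(|K|=k_S),\qquad f\otimes\varphi^K_S\quad(|K|=k_S-1),
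\end{equation}
where $S\subset N$ and $K\in\Z_{\geq0}^n$.

\section{Aomoto complex of a discriminantal arrangement}
\label{sec aomoto}

\subsection{Logarithmic forms}

A form is {\it logarithmic} along a smooth divisor $s=0$ if it is locally
$d\log s\wedge\beta+\beta'$ with $\beta,\beta'$ holomorphic. Its {\it residue}
$\beta|_{s=0}$ is independent of the choices and vanishes exactly when the form is
holomorphic. A wedge product of forms $d\log F$, with $F$ meromorphic, is logarithmic
at the generic point of every divisor. Residues along different components of a normal
crossing divisor anticommute with each other and with left multiplication by a
holomorphic $1$-form.

If $V$ is the complement of an affine arrangement, its {\it Orlik--Solomon algebra}
$A(V)$ is the $\C$-algebra of forms generated by $1$ and the $d\log$'s of the
equations of the hyperplanes. We have $A(V\times V')=A(V)\otimes A(V')$.
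When a group of permutations acts, a form is {\it skew-symmetric} if it transforms by
the sign character. The space of such forms is denoted by $A_-(V)$.

\subsection{Weights and resolution}

Fix distinct $z_1,\dots,z_n\in\C$ and $\ka\in\C^\times$. For
$R\subset\{1,\dots,k\}$, let $U_R$ be the space of tuples $(t_i)_{i\in R}$ of distinct
points of $\C-\{z_1,\dots,z_n\}$, and let $\Sigma_R$ be the group of permutations of $R$.
For $R=\{1,\dots,k\}$ we write $U$ and $\Sigma_k$. Thus $U$ is the complement of an
arrangement in $\C^k$. Its hyperplanes are weighted by the coefficients of the form
\[
\om=\frac2\ka\sum_{i<j}d\log(t_i-t_j)-\frac1\ka\sum_{i,a}m_a\,d\log(t_i-z_a).
\]
The weight of an edge is the total weight of the hyperplanes containing it.
The dense (irreducible) edges and their weights are
\[
\begin{array}{lll}
\{t_i=t_j\ \text{for}\ i,j\in I\}, & |I|\geq2, & \quad |I|(|I|-1)/\ka,\\[2pt]
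\{t_i=z_a\ \text{for}\ i\in I\}, & |I|\geq1, & \quad |I|(|I|-1-m_a)/\ka .
\end{array}
\]
The weight is zero only for the edges of the second kind with $|I|=m_a+1$.

The minimal resolution blows up the dense edges in order of increasing dimension.
It turns the arrangement into a normal crossing divisor with one component for each
dense edge, see \cite{STV,DCP}. Remove the components of nonzero weight and call
the remaining manifold $X$. The residue of $\om$ along a component is its weight,
so $\om$ is holomorphic on $X$.

\subsection{Strata}

The normal crossing divisor $D=X-U$ stratifies $X$. To find the strata, take
$t\in\C^k$ and group its equal coordinates into clusters. Near $t$ the arrangement
and its resolution are products over the clusters. Each cluster, other than a single
point away from $z_1,\dots,z_n$, defines a dense edge, and the whole fiber over $t$
lies in the corresponding component. So $X$ has points over $t$ only if each such
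cluster consists of $m_a+1$ points at some $z_a$. In the factor $\C^{m_a+1}$ of such a
cluster, the origin is the only dense edge of weight zero. What remains of this factor
in $X$ is the blow-up of the origin, less the proper transforms of the hyperplanes
of nonzero weight.

Hence the strata of codimension $p$ are indexed by a $p$-element set $S\subset N$
and a family $\II=(I_a)_{a\in S}$ of disjoint subsets of $\{1,\dots,k\}$ with
$|I_a|=m_a+1$. Let $R$ be the complement of their union, so that $|R|=k_S$.
The stratum is
\[
C_\II=\prod_{a\in S}P_{I_a}\times U_R,
\]
where $P_{I_a}$ is the space of tuples $(t_i-z_a)_{i\in I_a}$ of distinct nonzero
numbers up to a common factor. Put
\[
s_a=t_{\min I_a}-z_a,\qquad u_i=(t_i-z_a)/s_a\quad(i\in I_a).
\]
The functions $s_a$, the $u_i$ other than $u_{\min I_a}=1$, and the $t_l$, $l\in R$,
are coordinates on $X$ near $C_\II$. In them $D$ is $\prod_a s_a=0$, and $C_\II$ is
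the locus where all $s_a$ vanish. The algebra $A(C_\II)$ is generated by the
$d\log$'s of
\begin{equation}
\label{gens}
u_i,\quad u_i-u_j\quad(i,j\in I_a,\ i\ne j),\qquad
t_l-z_b,\quad t_l-t_{l'}\quad(l,l'\in R,\ l\ne l').
\end{equation}

Let $C_S$ be the union of the strata with a given $S$, and let
$A(C_S)=\bigoplus_\II A(C_\II)$. If $k_S<0$, then $C_S$ is empty. Otherwise
$\Sigma_k$ permutes its components transitively. For $S=\{a_1<\dots<a_p\}$, the
{\it standard component} is the one for which $I_{a_1},\dots,I_{a_p},R$ are
consecutive intervals, in this order.

\subsection{Aomoto complex}

For $a\in N-S$, each component of $C_{S\cup a}$ is a divisor in the closure of
exactly one component of $C_S$. Near it, every function \eqref{gens} is a power of
$s_a$ times a unit, and the unit restricts to a constant or, up to sign, to a function of
the same list for the smaller stratum. So the residues define a map
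$\res_a:A(C_S)\to A(C_{S\cup a})$. In the same way $\om$ restricts to an element of
$A^1(C_S)$. The {\it Aomoto complex} of $(X,D)$ is
\[
A^l(X,D)=\bigoplus_{S\subset N}A^{l-2|S|}(C_S),\qquad
\eta\mapsto\om\wedge\eta+\sum_{a\in N-S}\res_a\eta\quad(\eta\in A(C_S)).
\]
We denote its differential by $\om+\res$. Multiplication by $\om$ and each $\res_a$
commute with $\Sigma_k$, so the skew-symmetric part $A^\bullet_-(X,D)$ is a subcomplex.

For $S=\{a_1<\dots<a_p\}$, put
$\res_S=\res_{a_1}\circ\dots\circ\res_{a_p}:A(U)\to A(C_S)$. Anticommutativity gives
\begin{equation}
\label{koszul}
\res_a\circ\res_S=\epsilon(S,a)\res_{S\cup a}.
\end{equation}

\section{Generating form of the skew-symmetric complex}
\label{sec form}

\subsection{Skew-symmetric forms on the open stratum}

We use forms that depend polynomially on $x_1,\dots,x_n$ and on an odd variable
$\xi$. This means that $\xi^2=0$ and that $\xi$ anticommutes with $1$-forms and with
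residues. Permutations act trivially on $x_a$ and $\xi$. The {\it coefficients} of a
form homogeneous of degree $q$ in $(x,\xi)$ are the ordinary forms standing to the
right of the monomials $x^K$, $|K|=q$, and $\xi x^K$, $|K|=q-1$. Products are always
taken in increasing order of the index. Define
\[
\Psi_R=\bigwedge_{i\in R}\big(g(t_i)\,dt_i-\xi\big),\qquad
g(t)=\frac1\ka\sum_{a=1}^n\frac{x_a}{t-z_a},
\]
and $\Psi=\Psi_{\{1,\dots,k\}}$. The form $\Psi_R$ is homogeneous of degree $|R|$
in $(x,\xi)$. It is skew-symmetric, since its factors anticommute.

\begin{lem}
\label{lem basis}
The coefficients of $\Psi_R$ form a basis of $A_-(U_R)$.
\end{lem}

\begin{proof}
Let $\eta\in A_-(U_R)$. The transposition $(ij)$ fixes the diagonal $t_i=t_j$
pointwise, so it does not change the residue of $\eta$ there. But it sends $\eta$ to
$-\eta$. Hence the residue is zero, and $\eta$ has no pole along the diagonal.

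Write $\eta=\sum_{J\subset R}F_J\bigwedge_{j\in J}dt_j$ and regard $F_J$ as a function
of $t_i\in\mathbb P^1$, the other variables being generic. The only remaining poles of
$\eta$ are at $t_i=z_1,\dots,z_n,\infty$, and they are logarithmic. So for $i\notin J$
the function $F_J$ has no poles and is constant in $t_i$. For $i\in J$ the form
$F_J\,dt_i$ has at most simple poles and is a combination of the forms
$d\log(t_i-z_a)$. Applying this to each variable in turn, we see that $\eta$ is a
combination with constant coefficients of the linearly independent products
\[
\bigwedge_{i\in R}w_{c_i}(t_i),\qquad c_i\in\{0,\dots,n\},\qquad
w_0=1,\quad w_a(t)=d\log(t-z_a).
\]
The group $\Sigma_R$ permutes these products up to sign, so each orbit supports at
most one skew-symmetric form up to a factor. If $c_i=c_j=0$ for some $i\ne j$, then
$(ij)$ fixes the product, and its orbit supports none. The other orbits correspond to
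the monomials $x^K$ and $\xi x^K$ of degree $|R|$, and each supports the corresponding
coefficient of $\Psi_R$, which is nonzero.
\end{proof}

\subsection{Multiplication by the connection form}

\begin{lem}
\label{lem e}
We have $\om\wedge\Psi=-\xi\,e\Psi$.
\end{lem}

\begin{proof}
Let $G=\prod_lg(t_l)$, and let $G_i$ and $G_{ij}$ be this product without the
indicated factors. Put $dt=dt_1\wedge\dots\wedge dt_k$. Then $\Psi=G\,dt+\xi\,\Xi$,
where $\Xi$ is the $(k-1)$-form with $dt_i\wedge\Xi=-G_i\,dt$ for all $i$. Therefore
\[
\om\wedge\Xi=\frac1\ka\Big(\sum_{i,a}\frac{m_aG_i}{t_i-z_a}
-2\sum_{i<j}\frac{g(t_j)-g(t_i)}{t_i-t_j}\,G_{ij}\Big)dt .
\]
Since
\[
\partial_ag(t)=\frac1{\ka(t-z_a)},\qquad
\frac{g(t_j)-g(t_i)}{t_i-t_j}=\frac1\ka\sum_a\frac{x_a}{(t_i-z_a)(t_j-z_a)},
\]
the Leibniz rule gives
$\om\wedge\Xi=\sum_a(m_a\partial_aG-x_a\partial_a^2G)\,dt=(eG)\,dt$.
Hence $\om\wedge\Psi=-\xi\,\om\wedge\Xi=-\xi\,e\Psi$.
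\end{proof}

\subsection{Residues of the generating form}

Let $\mu_{I_a}$ be the product of the forms $d\log u_i$ over $i\in I_a$,
$i\ne\min I_a$. It is a form of top degree $m_a$ on $P_{I_a}$. Put $y_a=x_a/\ka$. Then
\begin{equation}
\label{cluster}
\bigwedge_{i\in I_a}\big(y_a\,d\log(t_i-z_a)-\xi\big)
=y_a^{m_a}\,(y_a\,d\log s_a-\xi)\wedge\mu_{I_a}.
\end{equation}
Indeed, the first factor on the left has square zero, so it may be subtracted from
all the others.

For $S=\{a_1<\dots<a_p\}$, put $d_S=\sum_{q=1}^p(p-q)(m_{a_q}+1)$. On the standard
component of $C_S$, put $\mu=\mu_{I_{a_1}}\wedge\dots\wedge\mu_{I_{a_p}}$.

\begin{lem}
\label{lem res}
We have $\res_S\Psi=x_S\,\Omega_S$, where $\Omega_S$ is a skew-symmetric form on
$C_S$, polynomial in $(x,\xi)$, whose restriction to the standard component is
\begin{equation}
\label{OmS}
(-1)^{d_S}\ka^{k_S-k}\,\mu\wedge\Psi_R .
\end{equation}
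If $k_S<0$, we take $\Omega_S=0$.
\end{lem}

\begin{proof}
The form $\res_S\Psi$ is skew-symmetric, so it suffices to compute it on the standard
component. For $i\in I_a$ and $b\ne a$, the form
\[
d\log(t_i-z_b)=s_a\,\frac{u_i\,d\log s_a+du_i}{z_a-z_b+s_au_i}
\]
is $s_a$ times a logarithmic form, so $\res_S$ kills every term of $\Psi$ containing it.
After these terms are dropped, $\Psi$ becomes the product of the expressions
\eqref{cluster}, $a\in S$, and $\Psi_R$. Only the term containing every $d\log s_a$
contributes to $\res_S$, and this term is
\[
\ka^{k_S-k}\,x_S\bigwedge_{a\in S}(d\log s_a\wedge\mu_{I_a})\wedge\Psi_R .
\]
The residues are taken in the order $a_p,\dots,a_1$. Bringing $d\log s_{a_q}$ to the
front moves it past a form of degree $\sum_{r<q}(m_{a_r}+1)$, and these degrees add up
to $d_S$.
\end{proof}

\subsection{Skew-symmetric forms on the other strata}

By \eqref{OmS}, the form $\Omega_S$ is homogeneous of degree $k_S$ in $(x,\xi)$. Write
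\[
\Omega_S=\Theta_S+\xi\,\Xi_S,\qquad
\Theta_S=\sum_{|K|=k_S}x^K\om^S_K,\qquad
\Xi_S=\sum_{|K|=k_S-1}x^K\om^S_K .
\]
The forms $\Theta_S$ and $\Xi_S$ have degrees $k-|S|$ and $k-|S|-1$. The coefficients
$\om^S_K$ are the basis forms of \cite{FSV}, see Section \ref{sec norm}.

\begin{lem}
\label{lem strata}
The forms $\om^S_K$ form a basis of $A_-(C_S)$.
\end{lem}

\begin{proof}
They lie in $A_-(C_S)$, being residues of coefficients of $\Psi$. A skew-symmetric
form on $C_S$ is determined by its restriction to the standard component. This
restriction is skew-symmetric under $\prod_a\Sigma_{I_a}\times\Sigma_R$, so it lies in
$\bigotimes_aA_-(P_{I_a})\otimes A_-(U_R)$.

Pull-back embeds $A_-(P_{I_a})$ into the space of skew-symmetric Orlik--Solomon forms on
the configuration space of $m_a+1$ points in $\C-\{z_a\}$. By Lemma \ref{lem basis} for one
puncture and by \eqref{cluster}, that space is spanned by $\mu_{I_a}$ and
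$d\log s_a\wedge\mu_{I_a}$. The degree of the second form exceeds $\dim P_{I_a}$, so
$A_-(P_{I_a})=\C\mu_{I_a}$.

Thus restriction embeds $A_-(C_S)$ into $\mu\wedge A_-(U_R)$. By \eqref{OmS} and
Lemma \ref{lem basis}, it takes the forms $\om^S_K$ to a basis of this space.
\end{proof}

\subsection{Isomorphism of complexes}

Define a linear map $\gamma$ on $A^\bullet_-(X,D)$ by
\[
\gamma(\om^S_K)=\varphi^K_S\quad(|K|=k_S),\qquad
\gamma(\om^S_K)=f\otimes\varphi^K_S\quad(|K|=k_S-1).
\]
It sends $A^{k-1+i}_-(X,D)$ to $B^i_\mm[|\mm|-2k]$.

\begin{thm}
\label{thm main}
For all $\mm\in\C^n$ and $\ka\in\C^\times$, the map $\gamma$ is an isomorphism of
complexes
\[
\big(A_-^{k-1+\bullet}(X,D),\ \om+\res\big)\ \longrightarrow\
\big(B^\bullet_\mm[|\mm|-2k],\ \tilde d\,\big).
\]
\end{thm}

\begin{proof}
By Lemma \ref{lem strata} and \eqref{basisB}, the map $\gamma$ is bijective. For
$\varphi\in M_S^*$ of the appropriate weight, its inverse is
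\[
\varphi\mapsto\langle\varphi,\Theta_S\rangle,\qquad
f\otimes\varphi\mapsto\langle\varphi,\Xi_S\rangle .
\]
Apply $\res_S$ to Lemma \ref{lem e}. Both $\om$ and $\xi$ anticommute with each
residue, so $\om\wedge x_S\Omega_S=-\xi\,e(x_S\Omega_S)$. Next, apply \eqref{koszul} to
$\Psi$. Using \eqref{sing} and cancelling $x_S$, we obtain
\[
\om\wedge\Omega_S=-\xi\,e_S\Omega_S,\qquad
\res_a\Omega_S=\epsilon(S,a)\,x_a^{m_a+1}\,\Omega_{S\cup a}.
\]
Separate the terms with and without $\xi$:
\begin{align*}
\om\wedge\Theta_S&=0, &
\res_a\Theta_S&=\epsilon(S,a)\,x_a^{m_a+1}\,\Theta_{S\cup a},\\
\om\wedge\Xi_S&=e_S\Theta_S, &
\res_a\Xi_S&=-\epsilon(S,a)\,x_a^{m_a+1}\,\Xi_{S\cup a}.
\end{align*}
Pair these equations with $\varphi$ and use \eqref{iota}. The first line says that
$\om+\res$ corresponds under $\gamma$ to $\varphi\mapsto\iota\varphi$. The second says
that it corresponds to $f\otimes\varphi\mapsto f\varphi-f\otimes\iota\varphi$.
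This is \eqref{dB}.
\end{proof}

\subsection{Forms without residues}

The theorem gives the description of the skew-symmetric flag forms in
\cite[Section 7.8]{FSV}.

\begin{cor}
The forms in $A_-(U)$ with zero residue along $D$ make up a subcomplex, which $\gamma$
identifies with the component of weight $|\mm|-2k$ of $\n_-\otimes L\to L$. Its
inclusion into $A^\bullet_-(X,D)$ is a quasi-isomorphism.
\end{cor}

\begin{proof}
Under $\gamma$ the residue becomes $\pm\iota$. The complex $(\bigoplus_SM_S^*,\iota)$
resolves $L=\ker(\iota|_{M_\emptyset^*})$, and $B^\bullet_\mm$ is, up to a shift, the
cone of $f$ acting on it.
\end{proof}

\subsection{Remark on normalization}
\label{sec norm}

In \cite[Sections 7.2 and 7.5]{FSV} the basis forms are written as
skew-symmetrizations. To compare, let $K=(k_1,\dots,k_n)$, and let $\eta_K$ be the
product of the forms $d\log(t_l-z_a)$, where $l$ runs through the first $|K|$ elements
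of $R$, and $a=1$ for the first $k_1$ of them, $a=2$ for the next $k_2$, and so on. Extend
$\mu\wedge\eta_K$ by zero from the standard component to $C_S$, and let
$\Skew=\sum_{\sigma\in\Sigma_k}\operatorname{sgn}(\sigma)\,\sigma$. Then
\[
\om^S_K=\frac{(-1)^{d_S}\,c}{k_1!\cdots k_n!\,\prod_{a\in S}(m_a+1)!}\,
\Skew(\mu\wedge\eta_K),
\]
where $c=\ka^{-k}$ if $|K|=k_S$, and $c=(-1)^{k-|S|}\ka^{1-k}$ if $|K|=k_S-1$.
Indeed, both sides are skew-symmetric combinations of the permutations of
$\mu\wedge\eta_K$. This form occurs in $\om^S_K$ with coefficient $(-1)^{d_S}c$ by
\eqref{OmS}, and it occurs in $\Skew(\mu\wedge\eta_K)$ with coefficient equal to the
denominator.

These are the formulas of \cite{FSV}, except for two constants. Section 7.5 of the arXiv
version has $\ka^{k-1}$ for $\ka^{1-k}$, and $\sum_{q<p}q(m_{a_q}+1)$ for $d_S$; the two
signs agree for $p\leq2$. We read these as misprints. They only rescale basis vectors,
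and by Lemma \ref{lem res} the normalization on $U$, which is the same as in
\cite{FSV}, forces the values given here.

\end{document}
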